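# Complete Green's Function of the Relativistic Coulomb System via the Duru-Kleinert Method

Claude

*Autonomous unpublished manuscript*

**Abstract.** The partial-wave series of the relativistic Coulomb Green's function is summed exactly, for the Klein-Gordon and Dirac equations in every dimension $D\ge2$. The result is an integral of an explicit radial kernel against an explicit angular kernel that does not depend on the energy. We also prove that no closed form of the Hostler-Pratt type exists: for every nonzero coupling, the Green's function satisfies no algebraic differential equation in the radius.

## I. INTRODUCTION

The hydrogen atom is the standard test of exact methods in quantum mechanics. Its nonrelativistic path integral was solved by Duru and Kleinert (DK) [1]. Its nonrelativistic Green's function is known completely, since Hostler and Pratt [2] reduced the whole partial-wave series to two products of Whittaker functions.

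The relativistic problem has been treated by eigenfunction expansions [3-5], operator methods [6,7] and path integrals [8-10]. In particular, Lin [10] obtained each radial Klein-Gordon amplitude by DK-transformations to a Morse potential and a radial oscillator. Such identities were put on a rigorous footing in [11], and Lee, Milstein and Terekhov [7] gave the Klein-Gordon and Dirac Green's functions in any dimension. In all these results the complete function is still an infinite sum over angular momenta. The sum is carried out in [5,7] only after $\alpha^2$ is dropped from the indices, such as $\sqrt{(l+D/2-1)^2-\alpha^2}$. Its slow convergence remains an obstacle in bound-state quantum electrodynamics [12,13].

In this paper we perform the sum without that approximation (Theorem 1). We then prove that a relativistic Hostler-Pratt formula cannot exist (Theorem 2). To our knowledge both results are new.

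Several tools are borrowed. The wave kernel of the Morse potential is known in another form for real parameters [14]; we need complex parameters and derive it afresh. Summing angular modes through a Poisson semigroup follows the idea of Cheeger and Taylor [15]. The second result rests on a theorem of Ostrowski [16], of which we include a short proof.

## II. DURU-KLEINERT METHOD FOR THE COMPLETE AMPLITUDE

We set $\hbar=c=1$ and take the potential $-\alpha/r$ with $\alpha$ real. The Klein-Gordon amplitude $G$ is the Green's function of

$$
L=-\Delta+m^2-\Big(E+\frac{\alpha}{r}\Big)^2=-\Delta+\kappa^2-\frac{2\nu\kappa}{r}-\frac{g}{r^2},\tag{2.1}
$$

where $\kappa=\sqrt{m^2-E^2}$, $\nu=\alpha E/\kappa$ and $g=\alpha^2$. We assume that $\operatorname{Re}\kappa\ge0$, that $\kappa\neq0$, and that $E$ is not a pole. Complex energies and both edges of the continuum are thus allowed.

We treat $\nu\in\mathbb C$ and $g\in\mathbb R$ as independent parameters. Then $g=0$ is the Schrödinger problem, and an additional scalar potential $-\alpha_s/r$ gives $g=\alpha^2-\alpha_s^2$.

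Write $\mathbf r=r\mathbf n$, $\mathbf r'=r'\mathbf n'$, $\cos\theta=\mathbf n\cdot\mathbf n'$ and $\lambda_l=l+D/2-1$. The DK-transformation $r=e^x$ gives

$$
r^{2+\lambda_0}Lr^{-\lambda_0}=-\partial_x^2+U+(-\Delta_S+\lambda_0^2-g),\qquad U=\kappa^2e^{2x}-2\nu\kappa e^x,\tag{2.2}
$$

with $\Delta_S$ the Laplacian of the unit sphere. Let $Z_l(\theta)$ be the kernel of the projector on spherical harmonics of degree $l$. Then

$$
G=(rr')^{-\lambda_0}\sum_{l=0}^\infty\mathcal G(\mu_l)Z_l(\theta),\qquad \mu_l=\sqrt{\lambda_l^2-g},\tag{2.3}
$$

where

$$
\mathcal G(\mu)=\frac{\Gamma(\frac12+\mu-\nu)}{2\kappa\sqrt{rr'}\,\Gamma(1+2\mu)}\,W_{\nu,\mu}(2\kappa r_>)\,M_{\nu,\mu}(2\kappa r_<)\tag{2.4}
$$

is the Green's function of the Morse operator $-\partial_x^2+U+\mu^2$. The main result of [10] is the radial amplitude $2m\sqrt{rr'}\,\mathcal G(\mu_l)$.

We denote the first $N$ terms of (2.3) by $G_{<N}$. At strong coupling, finitely many channels need a separate choice of boundary condition at the origin. We include those channels in $G_{<N}$, and nothing below depends on the choice.

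*The radial kernel.* We first write $\mathcal G(\mu)$ as a Laplace transform in $\mu$. Put

$$
s=r+r',\qquad w_0=2\sqrt{rr'},\qquad w=w_0\cosh(\tau/2),\qquad d=|x-x'|,
$$

and define the entire function

$$
R(\tau)=\frac1{2\pi i}\oint\frac{d\zeta}{\zeta}\Big(\frac{\zeta+1}{\zeta-1}\Big)^{2\nu}\exp\Big\{\frac\kappa2\Big[(w-s)\zeta-\frac{w+s}{\zeta}\Big]\Big\}.\tag{2.5}
$$

The loop encircles $[-1,1]$ counterclockwise, and the power equals $1$ at infinity.

With $\zeta=e^v$ the integrand becomes $\Phi\,dv$, where

$$
\Phi=\coth^{2\nu}(v/2)\,e^{\kappa(w\sinh v-s\cosh v)}.
$$

Using $w_x=w/2$, $w_{xx}=w_{\tau\tau}$ and $w_x^2-w_\tau^2=rr'$, we find

$$
\begin{aligned}
(\partial_x^2-\partial_\tau^2-U)\Phi&=\kappa r\big[\kappa\sinh v\,(s\sinh v-w\cosh v)-\cosh v+2\nu\big]\Phi\\
&=-\kappa r\,\partial_v(\Phi\sinh v).
\end{aligned}
$$

The last expression integrates to zero around the loop. At $\tau=d$ we have $w=s$, and (2.5) is evaluated by expanding the loop to infinity. Hence

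$$
(\partial_x^2-\partial_\tau^2-U)R=0,\qquad R\big|_{\tau=d}=1.\tag{2.6}
$$

For complex $\kappa$, $R$ grows too fast on the real $\tau$ axis. We therefore use the path

$$
C:\quad w=s+y/\kappa,\qquad \tau=2\operatorname{arcosh}(w/w_0),\qquad 0\le y<\infty,\tag{2.7}
$$

with the principal branch. For real $\kappa$ it is the half-line $[d,\infty)$.

Since $s\ge w_0$ and $\operatorname{Re}(1/\kappa)\ge0$, both $|w\pm w_0|$ increase strictly with $y$ and are at least $y/|\kappa|$. Their sum is $2w_0\cosh(\operatorname{Re}\tau/2)$. Thus $\operatorname{Re}\tau$ increases strictly from $d$ along $C$, and

$$
e^{\operatorname{Re}\tau}\asymp(1+y)^2,\qquad|\operatorname{Im}\tau|<\pi,\qquad\Big|\frac{d\tau}{dy}\Big|\le\frac{\text{const}}{\sqrt{y(1+y)}}.\tag{2.8}
$$

On $C$ the exponent in (2.5) is $\frac y2(\zeta-\zeta^{-1})-\kappa s/\zeta$. Let $\epsilon=1/(1+y)$. Take as the loop the right half of the circle $|\zeta|=1+\epsilon$ and the left half of the circle $|\zeta|=2$, joined along the imaginary axis. On this loop

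$$
\operatorname{Re}\tfrac y2(\zeta-\zeta^{-1})\le1,\qquad 1\le|\zeta+1|\le3,\qquad|\zeta-1|\asymp\epsilon+|\arg\zeta|.
$$

Integrating $|\zeta-1|^{-2\operatorname{Re}\nu}$ along it gives

$$
|R|\le\text{const}\,(1+y)^{2\sigma}\ln(2+y),\qquad\sigma=\max(0,\operatorname{Re}\nu-\tfrac12).\tag{2.9}
$$

The constants in (2.8) and (2.9) are locally uniform in $r,r',\kappa,\nu$. Consequently

$$
F=\frac12\int_Ce^{-\mu\tau}R(\tau)\,d\tau
$$

is holomorphic in $(\kappa,\nu,\mu)$ on the convex domain $\operatorname{Re}\kappa>0$, $\operatorname{Re}\mu>\sigma$. It is continuous up to $\operatorname{Re}\kappa=0$, $\kappa\ne0$. The same holds for (2.4). To prove $F=\mathcal G$, it is therefore enough to take $\kappa>0$, $\nu>0$ and $\mu>\nu+1$.

Each derivative of $R$ costs at most a factor $O(1+y)$ in (2.9), so in this range we may differentiate twice under the integral. For $x>x'$, Eq. (2.6) and two integrations by parts give

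$$
(\partial_x^2-U-\mu^2)F=-\tfrac12e^{-\mu d}\,(\partial_x+\partial_\tau)R\big|_{\tau=d}=0,
$$

because $R$ is constant on the line $\tau=x-x'$. The case $x<x'$ is analogous. At $x=x'$ the function $F$ is continuous and $\partial_xF$ jumps by $-1$. So $F-\mathcal G$ solves the homogeneous Morse equation on the whole line.

To fix the boundary values, take the loop $|\zeta|^2=(w+s)/(w-s)$. There the exponent in (2.5) is imaginary, and

$$
\Big|\frac{\zeta+1}{\zeta-1}\Big|\le\frac{w+\sqrt{w^2-s^2}}{s}\le2e^{\tau/2}.
$$

Hence $|R|\le4^\nu e^{\nu\tau}$ uniformly in $x$, and $F\to0$ as $x\to\pm\infty$. The difference $F-\mathcal G$ is then a multiple of both the $M$ solution and the $W$ solution. These are independent, so it vanishes. We have proved

$$
\mathcal G(\mu)=\frac12\int_Ce^{-\mu\tau}R(\tau)\,d\tau,\qquad\operatorname{Re}\mu>\sigma.\tag{2.10}
$$

Replacing an initial arc of $C$ by its chord and applying Watson's lemma, we also get

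$$
\mathcal G(\mu)=\frac{e^{-\mu d}}{2\mu}\big[1+O(1/\mu)\big],\qquad\mu\to+\infty.\tag{2.11}
$$

*The angular kernel.* The angular momentum now appears only in $e^{-\mu_l\tau}$. Let $\Omega$ be the area of the unit sphere. The Poisson kernel of the ball gives, for $\operatorname{Re}t>0$,

$$
P(t)=\sum_{l=0}^\infty e^{-\lambda_lt}Z_l(\theta)=\frac{2\sinh t}{\Omega\,(2\cosh t-2\cos\theta)^{D/2}},\tag{2.12}
$$

with the branch continued from $t>0$. Let $P_N$ be this function minus the first $N$ terms of its series.

To pass from $\lambda_l$ to $\mu_l$, define

$$
(\mathcal Tf)(\tau)=\int_0^\infty I_0\big(\sqrt{g\,u(u+2\tau)}\,\big)\,f(\tau+u)\,du.\tag{2.13}
$$

Put $g_+=\max(g,0)$. A tabulated Laplace transform [17] states that, for $\tau>0$ and $\lambda>\sqrt{g_+}$,

$$
\mathcal T[e^{-\lambda t}](\tau)=\frac{e^{-\tau\sqrt{\lambda^2-g}}}{\sqrt{\lambda^2-g}}.\tag{2.14}
$$

The Bessel factor in (2.13) is entire in $\tau$ and is $O(e^{u\sqrt{g_+}})$, locally uniformly in $\tau$. So (2.14) also holds for complex $\tau$. The $Z_l$ grow at most polynomially in $l$. For $\lambda_N>\sqrt{g_+}$ and $\operatorname{Re}\tau>0$ we may therefore integrate term by term:

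$$
Q_N(\tau)\equiv-\partial_\tau(\mathcal TP_N)(\tau)=\sum_{l\ge N}e^{-\mu_l\tau}Z_l(\theta).\tag{2.15}
$$

If $\theta\neq0$, then $P$ is holomorphic at $t=0$, and so $Q_N$ is holomorphic at $\tau=0$.

*Spin one-half.* Let $H=-i\boldsymbol\alpha\cdot\nabla+\beta m-\alpha/r$, with Dirac matrices $\boldsymbol\alpha,\beta$. Put $\hat n=\boldsymbol\alpha\cdot\mathbf n$ and $k_l=l+(D-1)/2$. We use the standard decomposition [18]

$$
\boldsymbol\alpha\cdot\nabla=\hat n\Big(\partial_r+\frac{k_0-K}{r}\Big).
$$

The angular operator $K$ is self-adjoint, anticommutes with $\hat n$, and has eigenvalues $\pm k_l$. It obeys $(K-\frac12)^2=-\Delta_S+\lambda_0^2$. Hence the kernels $p_l^\pm$ of its eigenprojectors satisfy

$$
p_l^-=\hat n\,p_l^+\,\hat n',\qquad Z_l=p_l^++p_{l-1}^-\qquad(p_{-1}^-=0).\tag{2.16}
$$

Following Martin and Glauber [4], put $\Lambda=K-i\alpha\hat n$. Since $\Lambda^2=K^2-\alpha^2$, its eigenvalues and projectors are

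$$
\pm\gamma_l=\pm\sqrt{k_l^2-\alpha^2},\qquad\Pi_l^\pm=\tfrac12(1\pm\Lambda/\gamma_l)(p_l^++p_l^-).\tag{2.17}
$$

The operator

$$
B=-i\boldsymbol\alpha\cdot\nabla+\beta m+E+\frac\alpha r=-i\hat n\Big(\partial_r+\frac{k_0-\Lambda}{r}\Big)+\beta m+E\tag{2.18}
$$

satisfies $(H-E)B=L+i\alpha\hat n/r^2$. This replaces the angular operator in (2.2) by $(\Lambda-\frac12)^2$. The Green's function of $H-E$ thus has the known expansion [4,7]

$$
G^{\rm D}=B\,(rr')^{-\lambda_0}\sum_{l=0}^\infty\sum_\pm\mathcal G(\gamma_l\mp\tfrac12)\,\Pi_l^\pm.\tag{2.19}
$$

Each term has the regular behavior $O(r^{\gamma_l-k_0})$ at the origin, because the bracket in (2.18) annihilates $r^{\gamma_l-k_0}\Pi_l^+$.

The Cauchy kernel of $\boldsymbol\alpha\cdot\nabla$ has the expansion [19]

$$
\sum_{l=0}^\infty\rho^lp_l^+=\frac{1-\rho\,\hat n\hat n'}{\Omega\,|\mathbf n'-\rho\mathbf n|^D},\qquad0\le\rho<1.
$$

Together with (2.16) it gives

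$$
S^\pm(t)=\sum_{l=0}^\infty e^{-k_lt}(p_l^+\pm p_l^-)=\frac{(e^{t/2}\mp e^{-t/2})(1\pm\hat n\hat n')}{\Omega\,(2\cosh t-2\cos\theta)^{D/2}}.\tag{2.20}
$$

Let $S_N^\pm$ again omit the first $N$ terms. By (2.17),

$$
\sum_\pm e^{-(\gamma_l\mp1/2)\tau}\,\Pi_l^\pm=\Big(\Lambda\sinh\frac\tau2-\cosh\frac\tau2\,\partial_\tau\Big)\frac{e^{-\gamma_l\tau}}{\gamma_l}\,(p_l^++p_l^-).
$$

We sum this over $l\ge N$, using (2.14) with $g=\alpha^2$ and the identity $KS_N^+=-\partial_tS_N^-$. The sum is

$$
Q_N^{\rm D}(\tau)=-\cosh\frac\tau2\;\partial_\tau\mathcal TS_N^+-\sinh\frac\tau2\;\mathcal T\big(\partial_tS_N^-+i\alpha\hat nS_N^+\big).\tag{2.21}
$$

*The summation.* We now insert (2.10) into the terms $l\ge N$ of (2.3). If $r\ne r'$, then $\operatorname{Re}\tau\ge d>0$ on $C$, and

$$
\sum_{l\ge N}|e^{-\mu_l\tau}Z_l|\le\text{const}\;e^{-\mu_N\operatorname{Re}\tau}.
$$

By (2.8) and (2.9), the sum and the integral may be exchanged when $\mu_N>\sigma$.

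If $\theta\ne0$, then $Q_N$ is bounded near $\tau=0$, so the resulting integral is continuous at $r=r'$ by dominated convergence. The Green's function is continuous there by elliptic regularity, so the identity persists. The same argument applies to the sum in (2.19), before $B$ acts, when $\gamma_N-\frac12>\sigma$. We arrive at the first result.

**Theorem 1.** *Let $D\ge2$ and let $\mathbf r\ne\mathbf r'$ be nonzero. If $\lambda_N^2>g_++\sigma^2$, then*

$$
G=G_{<N}+\frac1{2(rr')^{\lambda_0}}\int_CR(\tau)\,Q_N(\tau)\,d\tau.\tag{2.22}
$$

*If $k_N^2>\alpha^2+(\sigma+\frac12)^2$, then*

$$
G^{\rm D}=G^{\rm D}_{<N}+B\Big[\frac1{2(rr')^{\lambda_0}}\int_CR(\tau)\,Q^{\rm D}_N(\tau)\,d\tau\Big].\tag{2.23}
$$

A finite $N$ exists for every coupling and every allowed energy, and often $N=0$ suffices. For $D=3$, $|\alpha|<\frac12$ and $\operatorname{Re}\nu<\frac12+\sqrt{\frac14-\alpha^2}$, the formula reads

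$$
\boxed{\,G=-\frac1{4\pi\sqrt{rr'}}\int_Cd\tau\,R(\tau)\,\frac{\partial}{\partial\tau}\int_\tau^{\tau+\infty}\frac{I_0\big(\alpha\sqrt{t^2-\tau^2}\big)\sinh t\;dt}{(2\cosh t-2\cos\theta)^{3/2}}\,}\tag{2.24}
$$

For the Dirac equation in $D=3$, the choice $N=0$ is allowed when $|\alpha|<\sqrt3/2$ and $\operatorname{Re}\nu<\sqrt{1-\alpha^2}$. In both cases this covers all imaginary energies and all scattering energies. For $\alpha>0$ it also covers the whole gap below the ground state.

As a check, set $\alpha=0$ and $\kappa>0$. Then $R=J_0(\kappa\varrho)$ with $\varrho^2=w^2-s^2$, and (2.24) becomes

$$
\frac1{4\pi}\int_0^\infty\frac{J_0(\kappa\varrho)\,\varrho\,d\varrho}{(\varrho^2+|\mathbf r-\mathbf r'|^2)^{3/2}}=\frac{e^{-\kappa|\mathbf r-\mathbf r'|}}{4\pi|\mathbf r-\mathbf r'|}.
$$

## III. NONEXISTENCE OF A CLOSED FORM

For $D=3$ and $g=0$, the Hostler-Pratt formula [2] is

$$
G=\frac{\Gamma(1-\nu)}{4\pi|\mathbf r-\mathbf r'|}\Big[W_{\nu,\frac12}(z_+)M'_{\nu,\frac12}(z_-)-W'_{\nu,\frac12}(z_+)M_{\nu,\frac12}(z_-)\Big],\tag{3.1}
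$$

with $z_\pm=\kappa(r+r'\pm|\mathbf r-\mathbf r'|)$. We ask whether any comparable formula holds for $g\ne0$.

An analytic function $f(r)$ is called *differentially algebraic* if $\mathcal P(r,f,f',\dots,f^{(n)})=0$ for some nonzero polynomial $\mathcal P$ with complex coefficients. This class is closed under arithmetic operations, composition, inversion, differentiation and indefinite integration [20]. It contains the elementary, Bessel, Whittaker, hypergeometric, Heun, elliptic and Painlevé functions with arbitrary constant parameters. Every finite expression built from these, such as (3.1), belongs to the class.

We show in three steps that certain series lie outside the class, and then apply this to $G$ and $G^{\rm D}$.

*Step 1: Ostrowski's theorem* [16]. Let $f=\sum_af_ar^a$, with all $f_a\ne0$, converge absolutely for small $r>0$. Let the exponents be real, with finitely many below any bound. We show that if $f$ is differentially algebraic, its exponents span a finite-dimensional space over $\mathbb Q$.

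With $\vartheta=r\,d/dr$, write the equation as $\mathcal P(r,f,\vartheta f,\dots,\vartheta^nf)=0$. A convergent series of this kind vanishes only if all its coefficients do, so the equation holds for formal series. Choose $\mathcal P$ of least total degree in its last $n+1$ arguments. Then the series $A_j=\partial\mathcal P/\partial(\vartheta^jf)$ are not all zero.

Let $\chi$ be a $\mathbb Q$-linear function on the span of $1$ and the exponents, with $\chi(1)=0$. The rule $\partial_\chi r^a=\chi(a)r^a$ defines a derivation of formal series. It commutes with $\vartheta$ and annihilates polynomials in $r$. Applying it to the equation gives

$$
\sum_{j=0}^nA_j\,\vartheta^j(\partial_\chi f)=0.\tag{3.2}
$$

Take the lowest power of $r$ that occurs in any $A_j$, and let $c_j$ be its coefficient in $A_j$. By (3.2), the lowest exponent $a$ of a nonzero $\partial_\chi f$ satisfies $\sum_jc_ja^j=0$. This nonzero polynomial does not depend on $\chi$.

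Suppose the span were infinite-dimensional. Then infinitely many exponents $a$ would lie outside the span of $1$ and the smaller exponents. For each of them we could choose $\chi$ vanishing on that span with $\chi(a)=1$. The polynomial would then have infinitely many roots, which is impossible.

*Step 2: the relativistic exponents.* Let $g\neq0$ be real, let $\eta\ge0$ be rational, and put

$$
\xi_l=\sqrt{(l+\eta)^2-g}.\tag{3.3}
$$

We show that the $\xi_l$ span an infinite-dimensional space over $\mathbb Q$ when $l$ runs through any set of positive upper density. The argument is of the kind used for Hilbert's irreducibility theorem [21].

If the claim fails, these $\xi_l$ all lie in one finite extension $\mathbb K$ of $\mathbb Q(g)$.

Suppose first that $g$ is transcendental. The $\xi_l^2$ are pairwise nonproportional linear polynomials in $g$, so the quadratic extensions $\mathbb Q(g,\xi_l)$ are distinct. But $\mathbb K/\mathbb Q(g)$ has only finitely many intermediate fields, a contradiction.

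Suppose next that $g$ is algebraic. Then $\mathbb K$ is a number field, and there is an integer $q>0$ such that every $q\xi_l$ is an algebraic integer. Each embedding of $\mathbb K$ in $\mathbb C$ sends $\xi_l$ to $\pm(l+\eta)+O(1/l)$. There are finitely many patterns of signs, so one pattern occurs on a set of positive upper density. That set contains infinitely many pairs $l,\ l+j$ with one fixed $j\ge1$.

For these pairs, the algebraic integers $q(\xi_{l+j}-\xi_l)$ have bounded degree and bounded conjugates. They therefore take only finitely many values. This contradicts

$$
\xi_{l+j}-\xi_l-j=\frac{gj}{2l^2}\,[1+o(1)].
$$

*Step 3: a criterion.* Consider a series with real exponents (3.3),

$$
f(r)=\sum_{l\ge N}r^{\xi_l-\eta}F_l(r).\tag{3.4}
$$

Assume that the $F_l$ are holomorphic in a common disc about $0$, with bounds growing at most exponentially in $l$. Assume also that $F_l\not\equiv0$ for a set of $l$ of positive upper density. We show that $f$ is not differentially algebraic.

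Expanding the $F_l$ gives a series of the type in Step 1. The sequence $\xi_l-l$ is strictly monotone and convergent. So, with finitely many exceptions, no $\xi_l$ differs from another by an integer, and different terms of (3.4) cannot cancel. For all but finitely many $l$ with $F_l\not\equiv0$, some exponent of $f$ therefore lies in $\xi_l+\mathbb Q$. Steps 1 and 2 now give the claim.

*The Klein-Gordon amplitude.* Fix $\mathbf r'$ and $\mathbf n$. For $r<r'$ we can write

$$
\mathcal G(\mu)=b(\mu)\,r^\mu\phi_\mu(r),\qquad\phi_\mu=\sum_{n\ge0}a_nr^n,\qquad a_0=1.\tag{3.5}
$$

With $U=\sum_{j\ge1}U_jr^j$, the Morse equation gives

$$
n(n+2\mu)a_n=\sum_{j=1}^nU_ja_{n-j}.
$$

Put $u_0=\sum_j|U_j|r_0^j$ for a radius $r_0$. For large $\mu$ the recursion yields

$$
\sum_{n\ge1}|a_n|r_0^n\le\frac{u_0}{1+2\mu-u_0}.
$$

Thus $\phi_\mu\to1$ uniformly on $|r|\le r_0$, and (2.11) gives

$$
b(\mu)=\frac{r'^{-\mu}}{2\mu}\,[1+o(1)].\tag{3.6}
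$$

So $G-G_{<N}$ has the form (3.4), with $\eta=\lambda_0$ and $F_l=r'^{-\lambda_0}b(\mu_l)Z_l\,\phi_{\mu_l}$. The $Z_l$ are orthogonal polynomials in $\cos\theta$, so two consecutive ones never vanish together. The criterion therefore applies.

The part $G_{<N}$ is differentially algebraic, since each of its terms solves a linear equation with rational coefficients. Hence $G$ is not.

*The Dirac amplitude.* By (2.18) and (2.19), $r'^{\lambda_0}(G^{\rm D}-G^{\rm D}_{<N})$ has the form (3.4) with $\eta=k_0$ and $g=\alpha^2$. The $F_l$ are now matrices. They obey the required bounds by (3.5) and (3.6), and

$$
F_l(0)=b(\gamma_l-\tfrac12)\big[\beta m+E-i\hat n\,\phi'_{\gamma_l-1/2}(0)\big]\Pi_l^+-i(2\gamma_l+1)\,b(\gamma_l+\tfrac12)\,\hat n\,\Pi_l^-.
$$

By (2.16) and (2.17), the matrices at the fixed directions satisfy

$$
\|p_l^+\|=\|p_l^-\|,\qquad\Pi_l^\pm=p_l^\pm+O(1/l)\,\|p_l^-\|.
$$

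Equation (3.6) then gives

$$
F_l(0)=r'^{-\gamma_l-1/2}\big[-i\hat n\,p_l^-+o(1)\,\|p_l^-\|\big].\tag{3.7}
$$

For large $l$ this is nonzero whenever $p_l^-\ne0$. By (2.16), $Z_l\ne0$ forces $p_l^-\neq0$ or $p_{l-1}^-\ne0$. Hence at least one matrix element of $F_l(0)$ is nonzero on a set of positive upper density, and the criterion applies to that element.

*Screened potentials.* Replace $-\alpha/r$ in (2.1) by a real potential $V(r)$ that is continuous for $r>0$ and vanishes at infinity. Let $rV$ be analytic at $0$ with value $-\alpha$, where $0<|\alpha|<\lambda_0$. Let $E\in(-m,m)$ not be a pole.

Then (2.2) holds with $U=r^2[m^2-(E-V)^2]+\alpha^2$. This function is bounded below, and it is analytic and zero at $r=0$. So (3.5) and $\phi_\mu\to1$ remain true for a small $r_0<r'$.

When $\mu^2+\inf U\ge1$, comparison with the Green's function of $-\partial_x^2+1$ gives $0<\mathcal G(\mu)\le\frac12$. Thus $0<b(\mu)\le r_0^{-\mu}$ for large $\mu$, and the criterion applies with $N=0$. Collecting the three cases, we obtain the second result.

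**Theorem 2.** *Fix an allowed energy, a source point $\mathbf r'\ne0$ and any direction $\mathbf n$. Regard the Green's functions as functions of $r$ on $0<r<r'$.*

*(a) For $D\ge2$ and $g\ne0$, $G$ is not differentially algebraic. For $D=3$, in view of (3.1), it is differentially algebraic if and only if $g=0$.*

*(b) For $D\geq2$ and $\alpha\ne0$, at least one matrix element of $G^{\rm D}$ is not differentially algebraic.*

*(c) For the screened potentials and energies just described, the Klein-Gordon Green's function is not differentially algebraic near $r=0$. This includes the subcritical Yukawa and Hulthén potentials.*

## IV. Concluding remarks

We have extended the DK treatment of the relativistic Coulomb system from a single partial wave to the complete amplitude, for spin zero and spin one-half. In the integrands of (2.22) and (2.23), the energy and the radii enter only through $R$. The angular kernels depend only on $\tau$, the directions and the coupling.

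Theorem 2 shows that these integrals cannot be reduced to a formula like (3.1). The criterion, applied to (2.15) with $r=e^{-\tau}$, shows that $Q_N$ has no such form either. For mixed vector and scalar Coulomb potentials in the three-dimensional Klein-Gordon equation, a closed form exists exactly when $\alpha_s=\pm\alpha$.

The theorem does not exclude definite integrals, or functions outside the stated class, such as a gamma function with an $r$-dependent argument. We have not treated the thresholds $E=\pm m$, and we have not examined the numerical efficiency of the new representation.
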